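\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\PT}{{\cal PT}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OL}{O_{\rm Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quasi-integrability beyond $\PT$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomalous charges of a deformed integrable model are known to be asymptotically conserved if both the model and the solution are $\PT$-symmetric. For small dispersive wave packets of deformed nonlinear Schr\"odinger (NLS) equations, we replace this sufficient condition by a necessary and sufficient one that involves no symmetry. For each spectral amplitude there is one distinguished spectral phase, at which asymptotic conservation of the first three charges forces that of the whole infinite tower. At every other phase in an explicit range, infinitely many charges change. Hamiltonian deformations therefore have an infinite-dimensional family of exactly quasi-integrable solutions, whether or not they are $\PT$-symmetric. In an explicit model neither the equation nor these solutions have the symmetry. For $\PT$-symmetric deformations the criterion recovers the known result for these packets and proves its converse.
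\end{abstract}

\section{Introduction}

An integrable field theory carries an infinite tower of conserved charges, and a typical correction to its equation of motion leaves only a few of them intact. A standard example is the deformed NLS equation
\begin{equation}
iq_t=-\tfrac12q_{xx}+\kappa|q|^2q+\Y(q),\qquad\kappa=\pm1.\label{dnls}
\end{equation}
For $\Y=0$ it conserves local charges $Q_0,Q_1,Q_2,\dots$, which become {\it anomalous} when $\Y\neq0$. Quasi-integrability \cite{FZ,FLZ} is the weaker property that the charges return to their incoming values,
\begin{equation}
\Delta Q_n:=Q_n(t=+\infty)-Q_n(t=-\infty)=0.\label{qc}
\end{equation}
A charge that obeys Eq.~\eqref{qc} along a given solution will be called {\it quasi-conserved}.

The established route to Eq.~\eqref{qc} is a reflection argument. If the solution has a definite space-time parity, the anomaly is odd and its integral vanishes. This argument is due to Ferreira and Zakrzewski \cite{FZ}, and was carried over to the NLS equation in Ref.~\cite{FLZ}. It underlies later work on NLS and KdV deformations \cite{BZ,BCS,TFZ}, reviewed in Ref.~\cite{Blas}. Assis related it to $\PT$-symmetry \cite{Assis}. Abhinav, Guha and Mukherjee \cite{AGM} then showed that a $\PT$-symmetric deformation quasi-conserves all charges in its symmetric phase, $q(x,t)=\bar q(-x,-t)$. They left open whether the symmetry is necessary, and doubted that quasi-conservation could be obtained without it. Numerical evidence is mixed: quasi-conservation is seen in three-soliton collisions in Ref.~\cite{TFZ}, while asymmetric higher anomalies fail to cancel in the defect model of Ref.~\cite{ABCO}.

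Several results in scattering theory are close to this question. Zakharov and Schulman \cite{ZS} related additional invariants to the vanishing of amplitudes on resonant manifolds. That concerns invariants of all solutions, whereas Eq.~\eqref{qc} concerns a single one. Deift and Zhou \cite{DZ} proved that the scattering data of a perturbed defocusing NLS equation have limits at large times (see also \cite{CLT}), which does not make the incoming and outgoing limits agree. For the mass-critical NLS equation, which is $\PT$-symmetric and has no cubic term, Carles \cite{Carles} constructed states on which the scattering operator acts as a constant phase. Finally, in finite dimensions a Lagrangian torus meets its image under a small Hamiltonian map \cite{Wein,Moser}. This suggests that Hamiltonian structure might do the work of $\PT$-symmetry, although those theorems do not apply to a continuous spectrum.

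In this work we answer the question of Ref.~\cite{AGM} for Eq.~\eqref{dnls}. We treat a class of deformations of quintic and higher order and of arbitrary strength, and small wave packets labelled by a spectral amplitude $\rho$ and a spectral phase $\phi$. The results are as follows.
\begin{itemize}
\item All charges are quasi-conserved if and only if $Q_0,Q_1,Q_2$ are and $\phi$ equals one function $\phi_*$ (Theorem~\ref{main}).
\item For a Hamiltonian deformation the first three conditions are automatic. Each $\rho$ then gives a solution that obeys Eq.~\eqref{qc} exactly for all $n$, with no symmetry assumed (Corollary~\ref{ham}).
\item For a $\PT$-symmetric deformation $\phi_*=0$, and a packet quasi-conserves all charges if and only if it is $\PT$-symmetric (Corollary~\ref{pt}).
\item There is a model in which all charges are quasi-conserved although neither the equation nor the solution is $\PT$-symmetric (Corollary~\ref{ex}).
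\end{itemize}
To our knowledge, these are the first proof of Eq.~\eqref{qc} for an entire anomalous tower that uses no reflection symmetry, and the first converse to the reflection argument.

Section~\ref{S2} collects what is needed about the undeformed {\bf NLS system}. Section~\ref{S3} derives the criterion and applies it to {\bf Hamiltonian} deformations, to {\bf $\PT$-symmetric} ones and to an {\bf asymmetric quintic model}. Section~\ref{S4} discusses the scope of the results.

\section{Spectral structure of integrability and conserved charges}\label{S2}

We first fix a space in which all the charges are finite. Let $\hat f$ be the unitary Fourier transform and $\check w$ its inverse. Let $\Sigma$ be the space with norm $\|f\|_\Sigma=\|f\|_2+\|f_x\|_2+\|xf\|_2$. Define $f^\pm$ by $\widehat{f^\pm}=e^{\pm\xi}\hat f$, and set
\begin{equation}
X=\{f:\ f^\pm\in\Sigma\},\qquad\|f\|=\|f^+\|_\Sigma+\|f^-\|_\Sigma .
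\end{equation}
Elements of $X$ are analytic in the strip $|\Im x|<1$ and lie in $\Sigma$ and in every Sobolev space. We write $Z$ for the Fourier image of $X$, with the same norm. Its elements are continuous and are $O(e^{-|\xi|})$. For a map defined near $0$, the symbol $\OL(\delta^mM)$ means that on each small ball of radius $\delta$ its norm is at most $C\delta^mM$ and its Lipschitz constant is at most $C\delta^{m-1}M$.

Estimates pass from $\Sigma$ to $X$ by the following rule. Suppose that $N(f_1,\dots,f_{2n-1})$ is bounded on $\Sigma$, is linear in the odd slots and antilinear in the even slots, and commutes with translations. Then
\begin{equation}
N(f_1,f_2,f_3,\dots)^\pm=N(f_1^\pm,f_2^\mp,f_3^\pm,\dots).\label{rule}
\end{equation}
Indeed, for $\hat f_j\in C_c^\infty$ the identity $e^{ih\xi}\hat N(f_1,f_2,\dots)=\hat N(f_1(\cdot+h),f_2(\cdot+\bar h),\dots)$ holds for real $h$, and both sides are entire in $h$. Put $h=\mp i$ and use density.

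The charges come from the Zakharov--Shabat problem
\begin{equation}
\alpha_x=\kappa\bar f e^{i\xi x}\beta,\qquad\beta_x=fe^{-i\xi x}\alpha,
\end{equation}
with $(\alpha,\beta)\to(1,0)$ as $x\to-\infty$ and $(\alpha,\beta)\to(a(\xi),b(\xi))$ as $x\to+\infty$. We use these standard facts \cite{ZSh,FT}. The expansion $\log a\sim i\kappa\sum_{n\ge0}Q_n\xi^{-n-1}$ defines integrals $Q_n$ of differential polynomials, beginning with
\begin{equation}
Q_0=\int|f|^2dx,\qquad Q_1=\Im\int\bar ff_x\,dx,\qquad Q_2=\int\left(|f_x|^2+\kappa|f|^4\right)dx .
\end{equation}
They are invariant under translations, phase rotations and the undeformed flow $\Phi_t$. If $\|f\|_{L^1}$ is small, then $a$ has no zeros in the closed upper half-plane, and the trace formulas read
\begin{equation}
Q_n[f]=\int\xi^nI\big(B(f)\big)\,d\xi,\qquad B(f):=\frac{b}{\sqrt{2\pi}},\qquad I(w):=\frac{\log(1+2\pi\kappa|w|^2)}{2\pi\kappa}.\label{trace}
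\end{equation}
They extend from Schwartz functions to a small ball of $X$ by the next lemma. We write $f^\dagger(x)=\bar f(-x)$.

\begin{lem}\label{LB}
$B$ is a smooth diffeomorphism between neighbourhoods of $0$ in $X$ and $Z$. It satisfies $B(f)-\hat f=\OL(\delta^3)$, $DB(f)-DB(0)=\OL(\delta^2)$ and $B(f^\dagger)=\overline{B(f)}$.
\end{lem}

\begin{proof}
Iteration gives
\[
b=\sum_{j\ge0}\kappa^j\int_{x_1>\dots>x_{2j+1}}f(x_1)\bar f(x_2)\cdots f(x_{2j+1})\,e^{-i\xi(x_1-x_2+\dots+x_{2j+1})}\,dx .
\]
The $j$-th term is the Fourier transform of a multilinear expression in the variable $s=x_1-x_2+\cdots$, which is bounded pointwise by $|f_1|*|f_2(-\cdot)|*\dots*|f_{2j+1}|$. This expression commutes with translations, so $\partial_s$ distributes over its arguments. Also $|s|\le\sum|x_i|$. Young's inequality and $\|f\|_1\le C\|f\|_\Sigma$ bound its norm on $\Sigma$ by $C^{j+1}$, and Eq.~\eqref{rule} gives such a bound on $X$. The estimates follow by summing the series, and invertibility by the inverse function theorem. The last identity follows from the substitution $x_i\to-x_{2j+2-i}$.
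\end{proof}

We also need the undeformed flow and its linearization at large times. Put $U(t)=e^{it\partial_x^2/2}$, $\Psi_t=U(-t)\Phi_t$, $\tau=1+|t|$ and $\gamma=1/40$. Define
\[
N_{n,t}(f_1,\dots,f_{2n-1})=U(-t)\big[U(t)f_1\,\overline{U(t)f_2}\cdots U(t)f_{2n-1}\big].
\]
The proof below adapts the bootstrap of Hayashi and Naumkin \cite{HN} to the space $X$.

\begin{lem}\label{LF}
For $n\ge2$ and all $t\in\R$,
\begin{equation}
\|N_{n,t}(f_1,\dots,f_{2n-1})\|\le C^n\tau^{1-n}\prod_j\|f_j\|.\label{multi}
\end{equation}
On a small ball of $X$ the flow is global, $D\Psi_t$ is invertible, and
\begin{equation}
\Psi_t(f)=\OL(\delta\tau^{2\gamma}),\quad\Psi_t(f)-f=\OL(\delta^3\tau^{4\gamma}),\quad D\Psi_t(f)^{-1}-1=\OL(\delta^2\tau^{7\gamma}).\label{flow}
\end{equation}
\end{lem}

\begin{proof}
We take $t\ge0$, since negative times are treated in the same way. Set
\[
|f|=\|e^{\xi}\hat f\|_\infty+\|e^{-\xi}\hat f\|_\infty,\qquad\|f\|_t=|f|+\tau^{-\gamma}\|f\|,
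\]
so that $\tau^{-\gamma}\|f\|\le\|f\|_t\le C\|f\|$. For $t\ge1$ define $V_t$ by $V_t\hat f=(e^{ix^2/2t}f)^\wedge$. It is unitary on $H^1$. The Cauchy--Schwarz inequality gives $\|(V_t^{\pm1}-1)w\|_\infty\le Ct^{-1/4}\|w\|_{H^1}$. The kernel of $U(t)$ gives
\begin{equation}
|U(t)f(x)|=t^{-1/2}|V_t\hat f(x/t)|,\qquad\hat N_{2,t}(f_1,f_2,f_3)=t^{-1}V_t^{-1}\big[V_t\hat f_1\,\overline{V_t\hat f_2}\,V_t\hat f_3\big].\label{fact}
\end{equation}
Hence $\|U(t)f^\pm\|_\infty\le C\tau^{-1/2}\|f\|_t$, where Sobolev's inequality covers $t\le1$. Both $\partial_x$ and $J=x+it\partial_x=U(t)xU(-t)$ obey a Leibniz rule, up to signs, on alternating products. With Eq.~\eqref{rule} this yields
\begin{equation}
\|N_{n,t}(f_1,\dots,f_{2n-1})\|\le C^n\tau^{1-n}\sum_j\|f_j\|\prod_{i\ne j}\|f_i\|_t,\label{tame}
\end{equation}
which implies Eq.~\eqref{multi}. Eqs.~\eqref{rule}, \eqref{fact} and \eqref{tame} also give
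\begin{gather}
\|N_{2,t}(f_1,f_2,f_3)\|_t\le C\tau^{-1}\|f_1\|_t\|f_2\|_t\|f_3\|_t,\label{alg}\\
\big\|e^{\pm\xi}\big(\hat N_{2,t}(f,f,f)-t^{-1}|\hat f(\xi)|^2\hat f(\xi)\big)\big\|_\infty\le Ct^{-5/4}\|f\|^3\qquad(t\ge1).\label{asym}
\end{gather}

The profile $z(t)=\Psi_t(f)$ solves $\dot z=-i\kappa N_{2,t}(z,z,z)$, which is a polynomial differential equation in $X$. Let $\|f\|\le\delta$, and suppose that $\|z(t)\|_t\le C_1\delta$ on some interval $[0,T]$. By Eq.~\eqref{tame} and Gronwall's inequality,
\[
\|z(t)\|\le\delta\tau^{CC_1^2\delta^2}\le\delta\tau^\gamma
\]
for small $\delta$. The term $-i\kappa t^{-1}|\hat z(\xi)|^2\hat z(\xi)$ only rotates the phase of $\hat z(\xi)$. Since $3\gamma<1/4$, Eq.~\eqref{asym} gives $|z(t)|\le C\delta+C\delta^3$ with $C$ independent of $C_1$. For $C_1$ large this improves the assumed bound, so both bounds hold for all $t$.

Let $E(t,s)$ be the propagator of the linearized equation $\dot h=A_th$. By Eq.~\eqref{alg}, $\|A_th\|_t\le C\delta^2\tau^{-1}\|h\|_t$. The norms $\|\cdot\|_t$ decrease with $t$, and the norms $\tau^\gamma\|\cdot\|_t$ increase. Apply Gronwall's inequality forwards with the first family and backwards with the second. For $C\delta^2\le\gamma$ this gives
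\[
\|E(s,s')\|_{X\to X}\le C\tau^{2\gamma}\qquad(0\le s,s'\le t).
\]
As $D\Psi_t=E(t,0)$, the first estimate in Eq.~\eqref{flow} follows. By Eq.~\eqref{multi}, $\|A_s\|\le C\delta^2(1+s)^{2\gamma-1}$. Integrating the equations then gives
\[
\|z(t)-f\|\le C\delta^3\tau^{3\gamma},\qquad\|E(t,0)-1\|+\|E(0,t)-1\|\le C\delta^2\tau^{4\gamma}.
\]
For two initial data $f,f'$ we have $\|A_s-A'_s\|\le C\delta(1+s)^{3\gamma-1}\|f-f'\|$ and
\[
E(0,t)-E'(0,t)=\int_0^tE(0,s)(A'_s-A_s)E'(s,t)\,ds .
\]
The right side has norm at most $C\delta\tau^{7\gamma}\|f-f'\|$, which completes Eq.~\eqref{flow}.
\end{proof}

\section{Spectral structure of quasi-conservation}\label{S3}

We consider deformations of the form
\begin{equation}
\Y=\sum_{n\ge p}\Y_n,\qquad\Y_n(q)(x)=\int q(x+y_1)\bar q(x+y_2)\cdots q(x+y_{2n-1})\,d\mu_n(y),\qquad p\ge3.\label{class}
\end{equation}
Here $\mu_n$ is a complex measure on $[-\ell,\ell]^{2n-1}$ of total variation at most $A^n$, for some $A>0$ and some range $\ell\ge0$. The case $\ell=0$ includes the cubic-quintic and saturable NLS equations. On plane waves $\Y_p(e^{ikx})=c(k)e^{ikx}$. Our only further assumption is that
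\begin{equation}
c:=c(k)\ \text{ is real and nonzero for some }k\in\R,\label{nd}
\end{equation}
and we fix such a $k$. For Hamiltonian and for $\PT$-symmetric deformations $c(k)$ is always real, so Eq.~\eqref{nd} only requires $c(k)\not\equiv0$.\footnote{In these cases $\Im\int\bar q\,\Y_p(q)\,dx=0$ and $\Y_p(q^\dagger)=\Y_p(q)^\dagger$, respectively. Take $q=e^{ikx-hx^2}$ and let $h\downarrow0$.}

We look for packets of carrier wave number $k$ and bandwidth $0<\lambda\le1$,
\begin{equation}
q(x,t)=\lambda e^{i(kx-k^2t/2)}u\big(\lambda(x-kt),\lambda^2t\big).\label{scale}
\end{equation}
Then $u$ solves Eq.~\eqref{dnls} with the deformation $\Lambda\sum_n\lambda^{2n-2p}\Y_n^{k,\lambda}$, where $\Lambda=\lambda^{2p-4}$. The term $\Y_n^{k,\lambda}$ is obtained from $\Y_n$ by replacing the shifts $y_j$ by $\lambda y_j$ and multiplying $\mu_n$ by $e^{ik(y_1-y_2+\dots+y_{2n-1})}$. Let $Y_{n,t}(f)=U(-t)\Y_n^{k,\lambda}(U(t)f)$. This is an integral of $N_{n,t}$ over translates of $f$, so it obeys Eq.~\eqref{multi}. From now on, constants do not depend on $\lambda$.

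Following the idea of Ref.~\cite{DZ}, we track the scattering data of the deformed solution. Write $u(t)=\Phi_t(f(t))$ and $w(t)=B(f(t))$, with $f(t)$ small. By the chain rule, $u$ solves its equation if and only if
\begin{equation}
\dot w=\Lambda G(t,w),\qquad G(t,w)=DB(f)\,D\Psi_t(f)^{-1}\Big[-i\sum_{n\ge p}\lambda^{2n-2p}Y_{n,t}\big(\Psi_t(f)\big)\Big].\label{ode}
\end{equation}
The coefficient $a$ of $q$ at $\xi$ equals that of $u$ at $(\xi-k)/\lambda$. Since $\Phi_t$ preserves the charges, Eq.~\eqref{trace} gives
\begin{equation}
Q_n[q(t)]=\lambda\int(k+\lambda\xi)^nI\big(w(\lambda^2t)\big)\,d\xi .\label{charges}
\end{equation}

It is useful to label a solution by the mean of its incoming and outgoing data.

\begin{prop}\label{mean}
There is $\delta_1>0$ such that, for every $v\in Z$ with $\|v\|\le\delta_1$, Eq.~\eqref{ode} has exactly one solution with $\sup_t\|w(t)\|\le2\delta_1$ whose limits $w_\pm=w(\pm\infty)$ satisfy $\frac12(w_++w_-)=v$. Moreover
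\begin{equation}
w_+-w_-=-i\Lambda\big[g_\lambda(v)+{\cal R}(v)\big],\qquad g_\lambda(v)=\int_\R\hat Y_{p,t}(\check v)\,dt,\qquad{\cal R}=\OL(\delta^{2p+1}).\label{jump}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{LF},
\begin{gather*}
Y_{n,t}(\Psi_tf)=\OL\big(C^n\delta^{2n-1}\tau^{1-n+(4n-2)\gamma}\big),\\
Y_{p,t}(\Psi_tf)-Y_{p,t}(f)=\OL\big(\delta^{2p+1}\tau^{1-p+4p\gamma}\big).
\end{gather*}
The series in Eq.~\eqref{ode} therefore converges. Replacing $D\Psi_t^{-1}$ by $1$ costs a relative factor $\delta^2\tau^{7\gamma}$, and replacing $B$ by the Fourier transform costs $\delta^2$. The largest power of $\tau$ that occurs is $-2+17\gamma<-3/2$. Hence
\[
G(t,w)=-i\hat Y_{p,t}(\check w)+\OL(\delta^{2p+1}\tau^{-3/2})=\OL(\delta^{2p-1}\tau^{-3/2}).
\]
In particular every small solution has limits $w_\pm$ in $Z$. The problem is equivalent to
\[
w(t)=v+\frac\Lambda2\int_\R{\rm sgn}(t-s)\,G(s,w(s))\,ds ,
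\]
which is a contraction on the ball of radius $2\delta_1$ in $C_b(\R;Z)$. Its solution satisfies $w(t)-v=\OL(\delta^{2p-1})$ uniformly in $t$. Insert this in $w_+-w_-=\Lambda\int G\,dt$ and note that $4p-3\ge2p+1$.
\end{proof}

By Eq.~\eqref{charges}, all the limits $Q_n(\pm\infty)$ exist for these solutions.

We now specify the packets. Let $K=[-1,1]$. The {\it spectral amplitude} is any $\rho\in H^1(\R)$ that is positive on $(-1,1)$ and zero elsewhere. Let $H=H^1(K;\R)$, let $\mathbb P\subset H$ be the polynomials of degree at most two, and put
\[
H_\perp=\Big\{\phi\in H:\ \int_K\rho\,\psi\,\phi\,d\xi=0\ \text{ for all }\psi\in\mathbb P\Big\}.
\]
Then $H=\mathbb P\oplus H_\perp$. We denote by $\Pi$ the corresponding projection on $H_\perp$. Fix any $R>0$ and $0<\theta<\pi/p$. The {\it spectral phase} ranges over
\[
{\cal A}=\{\phi\in H_\perp:\ \|\phi\|_H\le R,\ \ \max\phi-\min\phi\le\theta\}.
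\]
The restriction to $H_\perp$ is a normalization, because phases in $\mathbb P$ correspond to constant phase rotations and to translations in $x$ and $t$. Let $q_\phi$ be the global solution of Eq.~\eqref{dnls} given by Eq.~\eqref{scale} and Proposition~\ref{mean} with
\begin{equation}
v=\delta\rho\,e^{i\phi}.
\end{equation}
Its incoming and outgoing spectra are $|w_\pm|=\delta\rho+O(\delta^{2p-1})$.

\begin{theo}\label{main}
Assume Eqs.~\eqref{class} and \eqref{nd}, and fix $\rho,R,\theta$. There is $\epsilon_0>0$ with the following property. Whenever $\delta>0$, $0<\lambda\le1$ and $\delta^2+\ell\lambda\le\epsilon_0$, there is $\phi_*\in{\cal A}$ with $\|\phi_*\|_H\le C(\delta^2+\ell\lambda)$ such that, for every $\phi\in{\cal A}$, the following are equivalent along $q_\phi$:
\begin{enumerate}
\item[(a)] $\Delta Q_n=0$ for all $n\ge0$;
\item[(b)] $\Delta Q_n=0$ for all but finitely many $n$;
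\item[(c)] $\phi=\phi_*$ and $\Delta Q_0=\Delta Q_1=\Delta Q_2=0$.
\end{enumerate}
\end{theo}

For local deformations ($\ell=0$) the bandwidth need not be small. The proof occupies the next two subsections.

\subsection{The resonant anomaly}

The leading anomaly is built from $g(v)=\int_\R\hat N_{p,t}(\check v,\dots,\check v)\,dt$. Define, for $\phi\in H$,
\begin{equation}
\F_0(\phi)=\Im\big(e^{-i\phi}g(\rho e^{i\phi})\big)\big|_K\in H,\qquad\nu=g(\rho)\big|_K,\qquad L=-D\F_0(0).
\end{equation}
By Eq.~\eqref{multi}, $\F_0$ is a smooth map of $H$ into itself.

We express $g$ as an integral over resonances, as in Foschi's treatment of the Strichartz inequality \cite{Foschi}. Write $\boldsymbol\xi\in\R^p$ as $(S/p)(1,\dots,1)+r\omega$, where $\omega$ is a unit vector orthogonal to $(1,\dots,1)$, and let $\Omega=|\boldsymbol\xi|^2/2$. Then
\[
d\boldsymbol\xi=dS\,d\Omega\,d\sigma,\qquad d\sigma=p^{-1/2}r^{p-3}d\omega .
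\]
Here $d\sigma$ lives on the sphere of fixed total momentum $S$ and energy $\Omega$. We write $d\sigma_{\boldsymbol\zeta}$ for this measure on the sphere through $\boldsymbol\zeta$. For bounded and compactly supported $v_j$, the product $\prod_{j=1}^pU(t)\check v_j$ is the space-time Fourier integral of $(2\pi)^{-p/2}\int\prod_jv_j(\xi_j)\,d\sigma$. This function of $(S,\Omega)$ is bounded and compactly supported, since $p\ge3$. Plancherel's theorem in $(x,t)$ therefore gives
\begin{equation}
\int g(v)\bar h\,d\xi=\int\prod_{j=1}^pv(\xi_j)\prod_{j=1}^{p-1}\bar v(\zeta_j)\,\bar h(\zeta_p)\,d\Gamma,\qquad d\Gamma=(2\pi)^{2-p}\,d\sigma_{\boldsymbol\zeta}(\boldsymbol\xi)\,d\boldsymbol\zeta,\label{res}
\end{equation}
for $v,h\in H^1_0(K)$, and also for bounded, compactly supported $h$. The positive measure $\Gamma$ is invariant under permutations within $\boldsymbol\xi$ or $\boldsymbol\zeta$ and under the exchange $\boldsymbol\xi\leftrightarrow\boldsymbol\zeta$. Put
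\[
[\psi]=\sum_{j=1}^p\big(\psi(\xi_j)-\psi(\zeta_j)\big),\qquad d\Gamma_\rho=\prod_{j=1}^p\rho(\xi_j)\rho(\zeta_j)\,d\Gamma .
\]
Take $v=\rho e^{i\phi}$ and $h=v\psi$ in Eq.~\eqref{res}, take imaginary parts and symmetrize. The result is
\begin{equation}
\int_K\rho\,\psi\,\F_0(\phi)\,d\xi=-\frac1{2p}\int[\psi]\,\sin[\phi]\,d\Gamma_\rho\qquad(\phi,\psi\in H).\label{weak}
\end{equation}
On resonances $[\psi]=0$ for $\psi\in\mathbb P$. Thus $\F_0$ takes values in $H_\perp$. Also $\F_0(0)=0$.

\begin{lem}\label{LR}
\begin{enumerate}
\item[(i)] If $[\phi]=0$ almost everywhere for $\Gamma_\rho$, with $\phi\in H$, then $\phi\in\mathbb P$.
\item[(ii)] $\nu$ is strictly positive on the closed interval $K$.
\item[(iii)] As a multilinear map, $g$ sends weakly convergent sequences in $H^1_0(K)$ to norm convergent sequences in $H^1(K)$.
\item[(iv)] $L$ is an isomorphism of $H_\perp$.
\end{enumerate}
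\end{lem}

\begin{proof}
(i) By continuity, $\sum_j\phi(\xi_j)$ is constant on the intersection of each sphere with $(-1,1)^p$. A common shift of all the frequencies preserves resonance. We may therefore mollify $\phi$ and assume that it is smooth, on a slightly smaller interval. Lagrange multipliers then show that $(\phi'(\xi_j))_j$ lies in the span of $(1,\dots,1)$ and $\boldsymbol\xi$ whenever the $\xi_j$ are distinct. As $p\ge3$, any three points of the graph of $\phi'$ are collinear. Each mollification is thus a polynomial of degree at most two, and so is $\phi$.

(ii) Eq.~\eqref{res} gives
\[
\nu(\zeta_p)=(2\pi)^{2-p}\int\prod_{j<p}\rho(\zeta_j)\Big(\int\prod_{j\le p}\rho(\xi_j)\,d\sigma_{\boldsymbol\zeta}\Big)d\zeta_1\cdots d\zeta_{p-1}.
\]
This holds at every point, since both sides are continuous. Let $\zeta_1,\dots,\zeta_{p-1}\in(-1,1)$ with $\zeta_1\ne\zeta_2$. It suffices to show that the sphere through $\boldsymbol\zeta$ meets $(-1,1)^p$. This is clear if $|\zeta_p|<1$. If $\zeta_p=\pm1$, note that the last coordinate is critical on the sphere only where the other coordinates all coincide. A small displacement of $\boldsymbol\zeta$ along the sphere therefore enters the open cube.

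(iii) Let $v_j^{(m)}\rightharpoonup v_j$, and put $u_j^{(m)}=U(t)\check v_j^{(m)}$. Let $F^{(m)}$ be the alternating product of the $u_j^{(m)}$, and $F$ that of their limits. The norm to be estimated is at most
\[
\int_\R\big(\|F^{(m)}-F\|_2+\|J(F^{(m)}-F)\|_2\big)\,dt .
\]
Fix $t$. The embedding $H^1_0(K)\subset L^2(K)$ is compact and the functions are band-limited, so $u_j^{(m)}$ converges in $L^2\cap L^\infty$. The functions $Ju_j^{(m)}$ are band-limited and weakly convergent in $L^2$. Hence they are uniformly bounded and converge pointwise. Each term in the Leibniz expansion of $JF^{(m)}$ contains only one of them, and so converges in $L^2$. The integrand thus tends to zero. By Eq.~\eqref{multi} it is dominated by $C\tau^{-2}$.

(iv) We have $L\phi=\nu\phi-\Im Dg(\rho)[i\rho\phi]$. By (ii) the first term is invertible on $H$, and by (iii) the second is compact. So $L$ is Fredholm of index zero. Eq.~\eqref{weak} gives
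\[
\int_K\rho\,\psi\,L\phi\,d\xi=\frac1{2p}\int[\psi][\phi]\,d\Gamma_\rho .
\]
With (i) this shows that $\ker L=\mathbb P$. The range has codimension three and lies in $H_\perp$, so it equals $H_\perp$.
\end{proof}

\subsection{The criterion for quasi-conservation}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Step 1: an exact formula for the anomalies.} For $v=\delta\rho e^{i\phi}$ define
\[
\F(\phi)=\frac1{c\,\delta^{2p-1}}\Im\Big(e^{-i\phi}\big[g_\lambda(v)+{\cal R}(v)\big]\Big)\Big|_K .
\]
If $v$ is supported in $K$ and $|y|\le\ell$, then $\|(e^{i\lambda y\xi}-1)v\|\le C\ell\lambda\|v\|$. So on such functions $g_\lambda-c\,g$ has multilinear norm $O(\ell\lambda)$. Since $c$ is real, Eq.~\eqref{jump} shows that on the ball $\|\phi\|_H\le R$
\begin{equation}
\sup\|\F-\F_0\|_H+{\rm Lip}(\F-\F_0)\le C(\delta^2+\ell\lambda).\label{close}
\end{equation}

Next, $|w_+|^2-|w_-|^2=2\Re\big(\bar v\,(w_+-w_-)\big)$. This vanishes identically outside $K$, although $w_\pm$ need not. Also
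\[
I(w_+)-I(w_-)=\chi\,(|w_+|^2-|w_-|^2),\qquad\chi=\int_0^1\frac{ds}{1+2\pi\kappa\big(s|w_+|^2+(1-s)|w_-|^2\big)} .
\]
The function $\chi=1+O(\delta^2)$ is continuous and positive. Eqs.~\eqref{charges} and \eqref{jump} now give the exact identity
\begin{equation}
\Delta Q_n=2c\,\lambda^{2p-3}\delta^{2p}\int_K(k+\lambda\xi)^n\,\chi\,\rho\,\F(\phi)\,d\xi .\label{exact}
\end{equation}

{\it Step 2: the phase $\phi_*$.} On $H_\perp$, the equation $\Pi\F(\phi)=0$ is the fixed point problem for $\phi\mapsto\phi+L^{-1}\Pi\F(\phi)$. The map $\phi\mapsto\phi+L^{-1}\F_0(\phi)$ vanishes at $0$ together with its derivative. Choose a closed ball ${\cal U}\subset{\cal A}$ about $0$ in $H_\perp$ on which its Lipschitz constant is at most $1/4$. By Eq.~\eqref{close}, the full map is a contraction of ${\cal U}$ for small $\epsilon_0$. Its fixed point $\phi_*$ has norm $O(\delta^2+\ell\lambda)$.

{\it Step 3: $\phi_*$ is the only zero of $\Pi\F$ in ${\cal A}$.} Suppose that this fails for every $\epsilon_0$. Then there are zeros $\phi_m\in{\cal A}\setminus{\cal U}$ for parameters with $\delta^2+\ell\lambda\to0$. By Eq.~\eqref{close}, $\F_0(\phi_m)=\Pi\F_0(\phi_m)\to0$ in $H$. Along a subsequence, $\phi_m\to\phi\in{\cal A}$ weakly in $H$ and uniformly. Eq.~\eqref{weak} with $\psi=\phi_m$ gives in the limit
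\[
\int[\phi]\sin[\phi]\,d\Gamma_\rho=0 .
\]
Since $|[\phi]|\le p\theta<\pi$, this forces $[\phi]=0$ almost everywhere. By Lemma~\ref{LR}(i), $\phi\in\mathbb P\cap H_\perp=\{0\}$. Lemma~\ref{LR}(iii) then gives $g(\rho e^{i\phi_m})\to\nu$ in $H^1(K)$, so that
\[
\nu\sin\phi_m=-\F_0(\phi_m)+\Im\big(e^{-i\phi_m}[g(\rho e^{i\phi_m})-\nu]\big)\to0\quad\text{in }H.
\]
As $\nu>0$ on $K$ and $\phi_m\to0$ uniformly, it follows that $\phi_m\to0$ in $H$. This contradicts $\phi_m\notin{\cal U}$.

{\it Step 4: the equivalences.} Clearly (a) implies (b). Assume (b). By Eq.~\eqref{exact} there is $n_0$ such that the continuous function $(k+\lambda\xi)^{n_0}\chi\rho\,\F(\phi)$ is orthogonal on $K$ to all polynomials. It vanishes by Weierstrass' theorem, and so $\F(\phi)=0$. Step 3 gives $\phi=\phi_*$, and Eq.~\eqref{exact} gives $\Delta Q_0=\Delta Q_1=\Delta Q_2=0$. This is (c).

Assume (c). Since $\Pi\F(\phi_*)=0$, the function $\psi=\F(\phi_*)$ belongs to $\mathbb P$. The polynomials $(k+\lambda\xi)^n$ with $n=0,1,2$ span $\mathbb P$. The three assumed conditions and Eq.~\eqref{exact} therefore give $\int_K\chi\rho\,\psi^2d\xi=0$. Hence $\F(\phi_*)=0$, and Eq.~\eqref{exact} yields (a).
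\end{proof}

\subsection{Hamiltonian-induced quasi-conservation}

We call the deformation {\bf Hamiltonian} if $\Y=\delta W/\delta\bar q$ for a real functional $W$ with $W(0)=0$.

\begin{cor}\label{ham}
In the setting of Theorem~\ref{main}, let $\Y$ be Hamiltonian. Then every charge is quasi-conserved along $q_{\phi_*}$. For every other $\phi\in{\cal A}$, infinitely many charges fail to be quasi-conserved along $q_\phi$.
\end{cor}

\begin{proof}
By homogeneity, $W=\sum_nn^{-1}\Re\int\bar q\,\Y_n(q)\,dx$. This is invariant under translations and phase rotations. Our solutions are $C^1$ in time with values in every Sobolev space, so Noether's theorem shows that $Q_0$, $Q_1$ and $\frac12Q_2+W$ are constant. By Lemma~\ref{LF},
\[
\|u(t)\|_\infty\le C\tau^{-1/2}\|\Psi_t(f(t))\|\le C\delta\tau^{2\gamma-1/2}.
\]
Hence $|W(q(t))|\le C\|q(t)\|_\infty^4\|q(t)\|_2^2\to0$ as $t\to\pm\infty$. Thus $\Delta Q_0=\Delta Q_1=\Delta Q_2=0$ for every $\phi$, and Theorem~\ref{main} applies.
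\end{proof}

Different amplitudes $\rho$ give different mean data $v$, so these quasi-integrable solutions depend on an arbitrary function. The failure at other phases can be made explicit. Eqs.~\eqref{weak}, \eqref{close} and \eqref{exact}, with the three conservation laws, give
\begin{equation}
\Delta Q_3=-\frac cp(\lambda\delta)^{2p}\Big(\int[\xi^3]\sin[\phi]\,d\Gamma_\rho+O(\delta^2+\ell\lambda)\Big).
\end{equation}
For $\phi=s\,\Pi\xi^3$ with small $s>0$, the integral is positive by Lemma~\ref{LR}(i). So none of these deformations quasi-conserves $Q_3$ along all small solutions.

\subsection{$\PT$-induced quasi-conservation and its converse}

The deformation is {\bf $\PT$-symmetric} if $\Y(q^\dagger)=\Y(q)^\dagger$. It need not be Hamiltonian. We call a solution $\PT$-symmetric if, for some real constants $\vartheta,x_0,t_0$,
\begin{equation}
q(x,t)=e^{i\vartheta}\bar q(x_0-x,t_0-t).\label{sym}
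\end{equation}
This includes both symmetric phases $q^{PT}=\pm q$ of Ref.~\cite{AGM}, about any centre.

\begin{cor}\label{pt}
In the setting of Theorem~\ref{main}, let $\Y$ be $\PT$-symmetric. Then $\phi_*=0$. For $\phi\in{\cal A}$, all charges are quasi-conserved along $q_\phi$ if and only if $q_\phi$ is $\PT$-symmetric, and this happens exactly for $\phi=0$.
\end{cor}

\begin{proof}
Lemma~\ref{LB} and Eq.~\eqref{trace} give $Q_n[f^\dagger]=Q_n[f]$ for small $f$. As $Q_n$ is polynomial, this holds in general. Eq.~\eqref{sym} therefore implies $Q_n(t)=Q_n(t_0-t)$, and hence (a). This is the reflection argument of Refs.~\cite{FLZ,AGM}.

The map $q(t)\mapsto q(-t)^\dagger$ sends solutions to solutions and commutes with Eq.~\eqref{scale}. Since $\Phi_t(f^\dagger)=\Phi_{-t}(f)^\dagger$, Lemma~\ref{LB} shows that it acts as $w(t)\mapsto\overline{w(-t)}$, and so as $v\mapsto\bar v$. For $\phi=0$ the datum $v$ is real. The uniqueness in Proposition~\ref{mean} then makes $q_0$ $\PT$-symmetric. Thus $q_0$ satisfies (a), and Theorem~\ref{main} gives $\phi_*=0$. Conversely, (a) for $q_\phi$ forces $\phi=\phi_*=0$.
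\end{proof}

\subsection{A quasi-integrable system without $\PT$-symmetry}

Let $\varepsilon\ne0$ be real and $\ell>0$. Write $\mathfrak n=|q|^2$ and $\mathfrak n_\pm(x)=\mathfrak n(x\pm\ell)$. The functional $W=\varepsilon\int\mathfrak n^2\mathfrak n_+\,dx$ defines the {\bf asymmetric quintic model}
\begin{equation}
iq_t=-\tfrac12q_{xx}+\kappa\,\mathfrak n\,q+\varepsilon\big(2\,\mathfrak n\,\mathfrak n_++\mathfrak n_-^2\big)q .\label{model}
\end{equation}
It is of the form \eqref{class}, with $p=3$ and $c(k)=3\varepsilon$. It is not $\PT$-symmetric, because the transformation exchanges $\mathfrak n_+$ and $\mathfrak n_-$.

\begin{cor}\label{ex}
Along each solution $q_{\phi_*}$ of Eq.~\eqref{model}, all the charges are quasi-conserved and infinitely many of them vary with time. The solution does not satisfy Eq.~\eqref{sym} for any $\vartheta,x_0,t_0$.
\end{cor}

\begin{proof}
Quasi-conservation is Corollary~\ref{ham}. At each time $\mathfrak n$ is real analytic in $x$, tends to zero at infinity and is not identically zero. Thus $W(q(t))\ne0$ for all $t$, while $W(q(t))\to0$. So $Q_2={\rm const}-2W$ is not constant.

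Suppose that $Q_n$ were constant for all $n\ge n_0$. By Eq.~\eqref{charges}, the function $(k+\lambda\xi)^{n_0}\big(I(w(t))-I(w(0))\big)$ would have vanishing moments. It decays exponentially, so its Fourier transform is analytic in a strip and would vanish identically. Then $Q_2$ would be constant, a contradiction.

Finally, suppose that Eq.~\eqref{sym} holds. Its right side solves Eq.~\eqref{model} with $\mathfrak n_+$ and $\mathfrak n_-$ exchanged. Subtracting the two equations gives
\[
q\,(\mathfrak n_+-\mathfrak n_-)\,(2\mathfrak n-\mathfrak n_+-\mathfrak n_-)=0 .
\]
By analyticity, one of the last two factors vanishes for all $x$. In the first case $\mathfrak n$ is periodic. In the second, $\mathfrak n(x+j\ell)$ is an affine function of $j\in\mathbb Z$. Since $\mathfrak n$ decays at infinity, either case forces $\mathfrak n=0$, which is false.
\end{proof}

\section{Discussions and Conclusions}\label{S4}

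For the wave packets considered here, quasi-conservation of the infinite NLS tower amounts to one choice of spectral phase and three scalar conditions. The number three is the dimension of the space of resonance invariants in Lemma~\ref{LR}(i). $\PT$-symmetry is one way to meet the conditions, and it selects the phase $\phi_*=0$. Conservation of mass, momentum and energy is another. It requires no reflection symmetry, and the phase $\phi_*$ adjusts to the deformation. The question raised in Ref.~\cite{AGM} thus has a two-part answer. The symmetry is not necessary in general, by Corollary~\ref{ex}. When the equation has it, the symmetric phase is necessary among the packets $q_\phi$, by Corollary~\ref{pt}. Both statements are exact, with no truncation in the deformation parameter.

The results have a definite scope. They concern small dispersive solutions of the NLS deformations \eqref{class} that satisfy Eq.~\eqref{nd}. They do not cover soliton collisions, the non-analytic power deformation of Ref.~\cite{FLZ}, or the KdV and non-local NLS systems to which the sufficient condition of Ref.~\cite{AGM} also applies. The converse is proved for spectral phases of oscillation less than $\pi/p$.

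Beyond that range, $[\phi]\sin[\phi]$ can change sign and further zeros of $\F_0$ may appear. We do not know whether they yield quasi-integrable solutions in the broken phase of the cubic-quintic NLS equation. It is also natural to ask whether the criterion extends to solutions that contain solitons, where the positions and phases of the solitons would have to be adjusted together with $\phi$.

\end{document}
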